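\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bd}{\overline{\Delta}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\bdv}{\overline{div}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[A short proof of the Li--Xia formula]{A short proof of the Li--Xia integral formula on sub-static manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li and Xia's generalization of Reilly's formula, for arbitrary boundary values of the test function $f$ and with the potential $V$ allowed to vanish. The interior terms of the formula do not change when a constant multiple of $V$ is subtracted from $f$. The underlying divergence identity therefore needs to be checked only at a zero of $f$, and there it is Bochner's formula.
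\end{abstract}

\maketitle

\section{Introduction}

Reilly's formula \cite{Re} is the integrated form of Bochner's formula on a manifold with boundary. Under nonnegative Ricci curvature it yields sharp geometric inequalities, as in Ros' proof \cite{Ros} of the Heintze--Karcher inequality. Qiu and Xia \cite{QX} introduced a weight into the formula in order to allow negative curvature. Li and Xia \cite{LX} then found the following version, which is adapted to the sub-static condition used by Brendle \cite{Br}.

\begin{theo}[Li--Xia {\cite[Theorem 1.1]{LX}}]\label{main}
Let $\Om$ be a bounded domain with smooth boundary in a Riemannian manifold $(M^n,\bar g)$. Suppose that $V\in C^\infty(\overline\Om)$ and that $\bn^2V/V$ is continuous on $\overline\Om$. Define $Q$ by
\[
VQ=\bd V\,\bar g-\bn^2V+V\Ric .
\]
For $f\in C^\infty(\overline\Om)$, write $z=f|_{\p\Om}$ and $u=f_{,\nu}$. Then
\begin{equation}\label{formula}
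\begin{split}
&\int_\Om V\Big(\bd f-\frac{\bd V}{V}f\Big)^2-V\Big|\bn^2f-\frac{\bn^2V}{V}f\Big|^2\,d\Om\\
&\quad=\int_{\p\Om}Vh(\n z,\n z)+2Vu\Delta z+VHu^2+V_{,\nu}|\n z|^2\,dA\\
&\qquad+\int_{\p\Om}2z\bn^2V(\n z,\nu)-2zu(\Delta V+HV_{,\nu})\,dA\\
&\qquad-\int_{\p\Om}z^2\,\frac{\bn^2V-\bd V\bar g}{V}(\bn V,\nu)\,dA\\
&\qquad+\int_\Om VQ\Big(\bn f-\frac{\bn V}{V}f,\ \bn f-\frac{\bn V}{V}f\Big)\,d\Om .
\end{split}
\end{equation}
\end{theo}

The notation is fixed in Section \ref{sec2}. The triple $(M,\bar g,V)$ is \emph{sub-static} when $VQ\ge0$. The last integral then has a sign, and this is the source of the Heintze--Karcher, Minkowski and almost Schur type inequalities of \cite{LX}. Those applications use nonzero boundary values of $f$, and they use boundary components on which $V=0$.

Several proofs of \eqref{formula} are known. The original one first establishes a formula containing an arbitrary symmetric tensor $P$. It then specializes $P$ and simplifies the result by two identities that rest on the contracted Bianchi identity. For $V>0$, Chen, Wang, Wang and Yau \cite{CWWY} obtained a version for one-forms from a weighted Bochner computation, and Li and Xia \cite{LX2} gave a second proof using the Ricci curvature of an affine connection. Fogagnolo and Pinamonti \cite{FP} found a pointwise version for solutions of a torsion problem. Bi and Hu \cite{BH} proved a polarized version on closed hypersurfaces of hyperbolic space.

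The shortest earlier argument that we know, and the closest to ours, is that of Bai and Xia \cite[Section 2]{BX}. It treats $V>0$ and $f|_{\p\Om}=0$, on manifolds with density. They differentiate $\bn f-f\bn V/V$, compute two divergences, commute third derivatives of both $f$ and $V$, and use a further identity to cancel the third order terms.

Our purpose is to show that these computations can be skipped. The interior integrands of \eqref{formula} are invariant under $f\mapsto f-cV$ for constant $c$. We may thus assume that $f$ vanishes at the point under consideration. Every third derivative of $V$ is then multiplied by zero, and one use of the product rule reduces the claim to Bochner's formula for $f$. The boundary terms, in the exact form \eqref{formula}, follow from one integration by parts on $\p\Om$.

\begin{rema}
The vector field that we integrate is the one used in \cite{LX2} and \cite{BX}, and it is closely related to that of \cite{FP}. The invariance under $f\mapsto f-cV$ is also known. It appears in \cite{LX} in connection with the Neumann problem and its equality case, and it is noted in \cite{BH}. What we have not found in earlier work is its use, point by point, to prove the formula itself.
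\end{rema}

Section \ref{sec2} collects the standard facts that we need, and Section \ref{sec3} proves Theorem \ref{main}. Section \ref{sec4} recovers the two other forms of the formula given in \cite{LX}. The appendix contains a supplementary remark on absolute convergence when $\bn^2V/V$ is not $C^1$ up to the boundary.

\section{Notations and preliminaries}\label{sec2}

The domain $\Om$ is connected with compact closure, and $\p\Om$ may be empty or disconnected. Barred operators $\bn,\bd,\bdv$ refer to $\bar g$. Unbarred ones refer to the induced metric $g$ on $\p\Om$. The outward unit normal is $\nu$, and $\phi_{,\nu}=\bn_\nu\phi$. The second fundamental form is $h(X,Y)=\langle\bn_X\nu,Y\rangle$, and $H=\tr_gh$. We identify symmetric $2$-tensors with endomorphisms and usually omit the measures $d\Om$ and $dA$.

\subsection{Two classical formulas}
For a smooth function $\phi$, put
\[
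T_\phi=\bd\phi\,\bar g-\bn^2\phi .
\]
In particular $VQ=T_V+V\Ric$. Since $T_f\bn f=\bd f\,\bn f-\frac12\bn|\bn f|^2$, Bochner's formula reads
\begin{equation}\label{bochner}
\bdv(T_f\bn f)=(\bd f)^2-|\bn^2f|^2-\Ric(\bn f,\bn f).
\end{equation}
On $\p\Om$, the Gauss--Weingarten formulas give
\[
T_\phi(\nu,\nu)=\Delta\phi+H\phi_{,\nu},\qquad
\bn^2\phi(X,\nu)=X(\phi_{,\nu})-h(\n\phi,X)
\]
for tangent vectors $X$. Hence, for any smooth $\psi$,
\begin{align}
T_\phi(\bn\psi,\nu)&=\psi_{,\nu}(\Delta\phi+H\phi_{,\nu})-\bn^2\phi(\n\psi,\nu)\label{gw1}\\
&=\psi_{,\nu}\Delta\phi-\langle\n\phi_{,\nu},\n\psi\rangle+H\phi_{,\nu}\psi_{,\nu}+h(\n\phi,\n\psi).\label{gw2}
\end{align}

\subsection{Zeros of the potential}\label{zeros}
The hypothesis on $V$ means that $V\not\equiv0$ and $\bn^2V=VS$ with $S$ continuous on $\overline\Om$. No sign is imposed on $V$.

The tensor $S$ is smooth in $\Om$, even if $V$ has zeros there. Indeed, along a curve in $\overline\Om$ the pair $(V,\bn V)$ solves a homogeneous linear ODE with continuous coefficients. As $V\not\equiv0$, this forces $\bn V\neq0$ wherever $V=0$. Near an interior zero we may thus take $V$ as a coordinate. The smooth tensor $\bn^2V$ vanishes on $\{V=0\}$, so it is smoothly divisible by $V$.

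If $V$ has zeros on $\p\Om$, the last integral in \eqref{formula} is first obtained as the limit of the integrals over $\Om_\e=\{x\in\Om:\operatorname{dist}(x,\p\Om)>\e\}$. It does in fact converge absolutely; see Remark \ref{conv}.

\section{The integral formula}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
A=\bn^2f-\frac fV\bn^2V,\quad X=\bn f-\frac fV\bn V,\quad
Z=\Big(T_f-f\frac{T_V}V\Big)\big(V\bn f-f\bn V\big).
\]
By Section \ref{zeros}, the vector field $Z$ is smooth in $\Om$ and continuous on $\overline\Om$. Multiplying out,
\begin{equation}\label{Z}
Z=V\,T_f\bn f-f\,T_f\bn V-f\,T_V\bn f+f^2\,\frac{T_V}V\bn V .
\end{equation}

\emph{The divergence.} We claim that at every $p\in\Om$ with $V(p)\ne0$,
\begin{equation}\label{div}
\bdv Z=V\big[(\tr A)^2-|A|^2\big]-VQ(X,X).
\end{equation}
None of $A$, $X$, $Z$ changes when $f$ is replaced by $f-cV$ with $c$ constant. Taking $c=f(p)/V(p)$, we may assume that $f(p)=0$. At $p$ we then have $A=\bn^2f$ and $X=\bn f$, and \eqref{Z} gives
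\[
\bdv Z=V\bdv(T_f\bn f)+T_f(\bn f,\bn V)-T_f(\bn V,\bn f)-T_V(\bn f,\bn f).
\]
The middle terms cancel. By \eqref{bochner} and $VQ=T_V+V\Ric$, this is \eqref{div}.

\emph{The flux.} We return to the given $f$. By \eqref{Z},
\begin{equation}\label{flux}
\begin{split}
\langle Z,\nu\rangle={}&V\,T_f(\bn f,\nu)-z\big[T_f(\bn V,\nu)-T_V(\bn f,\nu)\big]\\
&-2z\,T_V(\bn f,\nu)+z^2\,\frac{T_V}V(\bn V,\nu).
\end{split}
\end{equation}
In view of \eqref{gw1}, the second line gives exactly the second and third boundary integrals in \eqref{formula}. For the first line, \eqref{gw2} yields
\begin{align*}
T_f(\bn f,\nu)&=h(\n z,\n z)+2u\Delta z+Hu^2-\dv(u\n z),\\
T_f(\bn V,\nu)-T_V(\bn f,\nu)&=\dv(V_{,\nu}\n z-u\n V).
\end{align*}
Integrating by parts on the closed manifold $\p\Om$, we get
\[
\int_{\p\Om}-V\dv(u\n z)-z\dv(V_{,\nu}\n z-u\n V)=\int_{\p\Om}V_{,\nu}|\n z|^2,
\]
since the two terms $u\langle\n V,\n z\rangle$ cancel. So the first line of \eqref{flux} gives the first boundary integral in \eqref{formula}.

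The set $\{V=0\}$ has measure zero. The divergence theorem for $Z$ on $\Om_\e$, with $\e\to0$, now turns \eqref{div} into \eqref{formula}.
\end{proof}

\begin{rema}\label{conv}
By \eqref{div}, the function $VQ(X,X)$ extends smoothly across the interior zeros of $V$. It is bounded if $S\in C^1(\overline\Om)$, which covers the smooth tensors $S$ used in the proof in \cite{LX}. In the sub-static case it is integrable by monotone convergence. The appendix shows that it is integrable in all remaining cases too.
\end{rema}

\section{Two variants of the formula}\label{sec4}

\subsection{The boundary term for Minkowski type inequalities}
In \cite[Corollary 5.1]{LX} the boundary terms are rearranged by completing squares. The normalization used above gives that form directly.

\begin{prop}
Let $\Sigma$ be a component of $\p\Om$ on which $V>0$. Put $w=u-zV_{,\nu}/V$ and $\xi=\n z-z\n V/V$. The contribution of $\Sigma$ to the right side of \eqref{formula} is
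\[
\int_\Sigma(Vh-V_{,\nu}g)(\xi,\xi)+VHw^2+2w(V\Delta z-z\Delta V).
\]
\end{prop}

\begin{proof}
The flux computation applies to each component of $\p\Om$, so the contribution is $\int_\Sigma\langle Z,\nu\rangle$. It suffices to show that the integrand above equals $\langle Z,\nu\rangle+\dv(wV\xi)$. Both expressions are invariant under $f\mapsto f-cV$, so we compare them at a point where $z=0$. There $w=u$, $\xi=\n z$, and
\begin{align*}
\langle Z,\nu\rangle&=Vu\Delta z-V\langle\n u,\n z\rangle+VHu^2+Vh(\n z,\n z),\\
\dv(wV\xi)&=Vu\Delta z+V\langle\n u,\n z\rangle-V_{,\nu}|\n z|^2 .
\end{align*}
Adding these proves the claim.
\end{proof}

\subsection{The formula with an arbitrary tensor}
Our proof bypasses the auxiliary formula \cite[Theorem 3.1]{LX}. For completeness we derive it from the same flux computation.

\begin{prop}
Let $V,f\in C^\infty(\overline\Om)$ be arbitrary, and let $P$ be a smooth symmetric $2$-tensor on $\overline\Om$. Put $C=\frac{\tr P}{n-1}\bar g-P$ and $B=\bn^2f+fC$. Then
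\begin{align*}
&\int_\Om V\big[(\tr B)^2-|B|^2\big]\\
&\quad=\int_{\p\Om}Vh(\n z,\n z)+2Vu\Delta z+VHu^2+V_{,\nu}|\n z|^2\\
&\qquad+\int_{\p\Om}2zVP(\bn f,\nu)-z^2\langle\bdv(VP),\nu\rangle\\
&\qquad+\int_\Om(V\Ric-T_V-2VP)(\bn f,\bn f)\\
&\qquad+\int_\Om\big[\bdv\bdv(VP)+V\langle P,C\rangle\big]f^2 .
\end{align*}
\end{prop}

\begin{proof}
The field $W=T_f\bn V-T_V\bn f$ is, up to sign, dual to the codifferential of $df\wedge dV$. Hence $\bdv W=0$, and
\[
\bdv(V\,T_f\bn f-fW)=V\bdv(T_f\bn f)+T_V(\bn f,\bn f).
\]
The normal component of $V\,T_f\bn f-fW$ is the first line of \eqref{flux}, whose integral we computed without dividing by $V$. Together with \eqref{bochner}, this proves the case $P=0$, which is due to Qiu and Xia \cite{QX}.

The general case follows as in \cite{LX}. Since $(\tr C)\bar g-C=P$,
\begin{align*}
(\tr B)^2-|B|^2={}&(\bd f)^2-|\bn^2f|^2+\langle P,\bn^2(f^2)\rangle\\
&-2P(\bn f,\bn f)+f^2\langle P,C\rangle .
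\end{align*}
Multiply by $V$ and integrate $\langle VP,\bn^2(f^2)\rangle$ by parts twice.
\end{proof}

\appendix
\section{Absolute convergence}

We show that $|\bn S|\in L^1(\Om)$ under the hypotheses of Theorem \ref{main}. This gives $\bdv Z\in L^1(\Om)$, and then $VQ(X,X)\in L^1(\Om)$ by \eqref{div}.

It suffices to work near a point $p\in\p\Om$ with $V(p)=0$. Extend $\bar g$ and $V$ smoothly past $\p\Om$. Since $\bn V(p)\neq0$, there are coordinates $(x,t)$ centered at $p$, with $t=\pm V$ and $\p_t$ pointing transversally into $\Om$. In a small box $U\times(-\delta,\delta)$ we have $\Om=\{t>\rho(x)\}$, where $|\rho|<\delta<1$.

By Taylor's formula in $t$, each component of $S$ is a smooth function plus $a(x)/t$, with $a$ smooth. Because $S$ is bounded, $|a|\le K\max(\rho,0)$ for some constant $K$. On $\{a=0\}$ we have $da=0$ almost everywhere. On $\{a\ne0\}$ we have $\rho\ge|a|/K$, so
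\[
\int_\rho^\delta|d(a/t)|\,dt\le\frac{|a|}\rho+|da|\log\frac1\rho\le K+4K^{1/4}\,|da|\,|a|^{-1/4}.
\]
The right side is square integrable near $x=0$. To see this, take a cutoff $\eta\ge0$ on $U$ and put $F_\e(s)=\int_0^s(r^2+\e)^{-1/4}\,dr$, so that $|F_\e(s)|\le2|s|^{1/2}$. Then
\[
\int_U\eta\,|da|^2(a^2+\e)^{-1/4}\,dx=-\int_UF_\e(a)\sum_i\p_i(\eta\,\p_ia)\,dx
\]
stays bounded as $\e\to0$, and monotone convergence finishes the argument.

\end{document}
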